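# Exact bounds on five-fold atomic ordering and its conflict with crystal structures in monatomic metals via geometric analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of monatomic metallic liquids associate regular tetrahedra with five-fold ordering, and five-fold ordering with resistance to crystallization. Here the structural content of both relations is established by sharp inequalities that do not depend on the interatomic potential. For every atom in any configuration, the number of pentagonal Voronoi faces is bounded below in terms of the deviation of its bond angles from 60°, with equality in the body-centered-cubic (BCC) crystal. The five-fold ordering that a crystal can accommodate is then determined exactly. A BCC crystal admits no pentagonal face while all displacements are below 0.1146 nearest-neighbor distances, and this threshold is optimal. In contrast, every close-packed crystal admits up to 4/7 pentagonal faces and 1/4 icosahedral clusters. Both limits are approached with arbitrarily small displacements, while the fraction of "crystal-like" clusters tends to zero. For elastically stable crystals, the free-energy cost of five-fold ordering vanishes with temperature below these limits and stays finite above the pentagon limit. Similar Voronoi statistics in liquid Ta and Cu therefore have different implications for their crystal phases.

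# I. INTRODUCTION

A metallic melt becomes a glass only if cooling outruns crystallization, which is especially fast in pure metals. Ultrafast quenching has vitrified BCC metals such as Ta and V, but the same method failed for face-centered-cubic (FCC) metals [1]. Glassy Au was obtained later by a different route [2]. The structural origin of this difference in glass-forming ability (GFA) is still debated.

Much work has followed Frank's proposal that icosahedral packing stabilizes supercooled liquids [3]. Five-fold local symmetry was found to track dynamic arrest [4], and its competition with BCC ordering was related to the GFA of pure metals [5,6]. Qin, Wu and Li [7] compared liquid Cu, Ta, Fe, Al and Zr by molecular dynamics. Liquid Ta had the most regular tetrahedra, the strongest five-fold ordering and the lowest Voronoi entropy, and they concluded that these features favor its glass formation. However, icosahedral-like clusters also overtook crystal-like ones in liquid Cu, a poor glass former. A comparison of five potentials cannot decide which of these correlations are necessary.

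Some geometric facts are known. Nearly regular tetrahedra meet five or six to an edge [8,9]. The Voronoi topology of BCC is stable under sufficiently small displacements [10,11], whereas that of FCC and hexagonal-close-packed (HCP) crystals is not. Troadec *et al.* obtained the face statistics of randomly perturbed FCC and HCP crystals [12], and Lazar and coworkers enumerated the topologies available to a single cell [13,14]. These studies give typical values and single-cell possibilities. To our knowledge, the largest five-fold ordering that a whole crystal can carry has not been determined, and no sharp inequality relates bond-angle distortion to the Voronoi index.

This paper solves both problems and derives the resulting free-energy cost. All results are analytical, and the proofs are given in the Supplementary material. They concern structure and equilibrium; nucleation rates and relaxation times are not calculated.

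## II. Model and Method

We consider $N$ atoms in a large periodic box, in general position so that all Delaunay cells are tetrahedra. A *bond* is a Delaunay edge. It is *$k$-fold* if $k$ tetrahedra share it, or equivalently if its Voronoi face has $k$ edges. An atom with $n_k$ such faces has Voronoi index $\langle n_3,n_4,n_5,n_6\rangle$. Euler's formula gives

$$3n_3+2n_4+n_5=12+\sum_{k\ge7}(k-6)n_k. \tag{1}$$

Let $f_5$ be the fraction of five-fold bonds and $x_{\rm ico}$ the fraction of atoms with index $\langle0,0,12,0\rangle$. Three further quantities are defined as in Ref. [7]:

- $x_{\rm cry}$ is the fraction of crystal-like clusters, namely $\langle0,3,6,4\rangle$, $\langle0,3,6,5\rangle$, $\langle0,4,4,6\rangle$, $\langle0,4,4,7\rangle$, $\langle0,6,0,8\rangle$ and $\langle0,5,2,8\rangle$.
- $S=-\sum p_i\ln p_i$ is the Voronoi entropy of the index fractions $p_i$.
- $\delta=e_{\max}/e_{\rm avg}-1$ is the distortion of a tetrahedron with longest edge $e_{\max}$ and mean edge $e_{\rm avg}$.

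In a crystal, $d$ is the nearest-neighbor distance and $\mathbf u_i$ is the displacement of atom $i$ from its site. A *close-packed crystal* is any ideal stacking of triangular layers, including FCC, HCP and faulted stackings. Two of its box vectors are taken as even multiples of the in-layer lattice vectors.

## III. Results and Discussions

### A. Bond-angle analysis

First, we relate regularity to five-fold ordering in an arbitrary configuration. The *bond angles* of an atom are the angles at that atom in the Delaunay triangles containing it. They all equal 60° for regular tetrahedra. Let $\kappa=\arccos(1/3)-60^\circ=10.53^\circ$.

**Theorem 1.** *The bond angles $\alpha$ of every atom satisfy*

$$\sum_\alpha(\alpha-60^\circ)^2\ \ge\ \tfrac32\kappa^2\,(2n_4+3n_3)\ \ge\ \tfrac32\kappa^2\,(12-n_5). \tag{2}$$

*Both are equalities in the BCC crystal, so the coefficient is optimal.*

The proof (S1) assumes nothing about density, coordination or the size of the distortion. Each quadrilateral face requires at least $3\kappa^2\approx332.6\ \mathrm{deg}^2$ of squared angular deviation. Every crystal-like cluster has $n_4\ge3$ and so requires more than $997\ \mathrm{deg}^2$, whereas the regular icosahedron has $354\ \mathrm{deg}^2$.

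An atom with $z$ neighbors has $3z-6$ bond angles. Let $Z$ be the mean of $z$, and let $\sigma$ be the root-mean-square deviation of all bond angles from 60°. Averaging Eq. (2) gives

$$f_5\ \ge\ \frac{12-(Z-2)(\sigma/\sigma_{\rm BCC})^2}{Z},\qquad \sigma_{\rm BCC}=\kappa/\sqrt2=7.44^\circ. \tag{3}$$

Thus sufficient narrowing of the bond-angle distribution forces five-fold ordering. The bound is uninformative for the broad distributions expected in hot liquids. This is unavoidable, since BCC has $Z=14$, $\sigma=\sigma_{\rm BCC}$ and $f_5=0$.

### B. Analysis of tetrahedral distortion

There is also a sharp threshold for the edge-based parameter $\delta$ (S2).

**Theorem 2.** *Let*

$$\delta_*=\frac{3}{2+2\sin22.5^\circ}-1=0.0848\ldots \tag{4}$$

*A bond whose tetrahedra all have $\delta<\delta_*$ is at least five-fold, and $\delta_*$ cannot be increased. Consequently, an atom whose tetrahedra all have $\delta<\delta_*$ has $n_3=n_4=0$ and $n_5\ge12$.*

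In Ref. [7], a peak emerges near $\delta\approx0.1$ on cooling Cu, Ta and Fe. This lies above $\delta_*$ and close to the BCC value, 0.098. The position of that peak alone therefore does not distinguish five-fold from BCC-like packing.

### C. Voronoi tessellation analysis of the BCC crystal

Next, we determine how much five-fold ordering a crystal can accommodate (S3).

**Theorem 3.** *If all displacements in a BCC crystal are smaller than*

$$\eta_{\rm BCC}=\frac{\sqrt{17}-3}{4\sqrt6}\,d=0.1146\ldots d, \tag{5}$$

*then every Voronoi index is $\langle0,6,0,8\rangle$, and $f_5=0$. Any larger tolerance permits five-fold bonds.*

This gives the exact range of the stability known from Refs. [10,11,13].

### D. Voronoi tessellation analysis of close-packed crystals

Close-packed crystals behave differently (S4).

**Theorem 4.** *Consider any close-packed crystal.*

*(a) If all displacements are smaller than $\eta_{\rm CP}=(\sqrt2-1)d/(2\sqrt3)=0.1195\ldots d$, then*

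$$f_5\le\frac47,\qquad x_{\rm ico}\le\frac14. \tag{6}$$

*(b) For every $\zeta>0$ and every sufficiently large box, there are displacements smaller than $\zeta d$ for which, simultaneously,*

$$f_5>\frac47-\zeta,\qquad x_{\rm ico}>\frac14-\zeta,\qquad x_{\rm cry}<\zeta,\qquad S<\ln4+\zeta. \tag{7}$$

The local mechanism is the familiar conversion of a cuboctahedron into an icosahedron by shortening square diagonals [15]. The theorem determines how far this can be done consistently throughout a crystal, and the answer is the same for every stacking.

An almost perfect FCC crystal can therefore show all the Voronoi features associated with good GFA in Ref. [7]. It can have a majority of five-fold bonds, many icosahedra, almost no crystal-like clusters and a small Voronoi entropy. These features cannot by themselves establish that a structure is far from FCC.

Two thirds of the tetrahedra in these configurations are quarters of octahedra, with $\delta\approx0.323$. Hence five-fold ordering does not force regular tetrahedra, and the implication in Section III A has no converse.

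### E. Free-energy analysis

We now allow finite strain and temperature. Each atom is confined to $|\mathbf u_i|\le R$, for a fixed $R<d/2$. Define the mean-square strain over nearest-neighbor sites and the five-fold limit by

$$\gamma^2=\frac1{Nd^2}\sum_{\langle ij\rangle}|\mathbf u_i-\mathbf u_j|^2,\qquad f^*=\begin{cases}0&\text{BCC},\\ 4/7&\text{close-packed}.\end{cases}$$

We assume that the potential energy, measured from the perfect crystal, obeys

$$c_1N\gamma^2\le U\le c_2N\gamma^2 \tag{8}$$

with constants $c_1,c_2>0$. This expresses elastic stability. It holds, for example, in the harmonic approximation to a finite-range potential whose BCC or FCC crystal has stable phonons and nonzero sound velocities.

The free-energy cost per atom of a five-fold fraction $f$ is $\Delta F(f)=-(k_BT/N)\ln P(f_5\ge f)$, where $P$ is the canonical probability.

**Theorem 5.** *Every such configuration satisfies $f_5\le f^*+C_0\gamma^2$, with $C_0$ depending only on $R/d$. Under Eq. (8), for $k_BT\le c_2$ and sufficiently large boxes,*

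$$\Delta F(f)\ \ge\ \frac{c_1}{2C_0}(f-f^*)-C_1k_BT\qquad(f>f^*), \tag{9}$$

$$\Delta F(f)\ \le\ C_2(f)\,k_BT\qquad(f<f^*), \tag{10}$$

*where $C_1$ and $C_2(f)$ are independent of $N$ and $T$.*

The proof is in S5. As $T\to0$, any positive five-fold fraction costs a BCC crystal a finite energy per atom. A close-packed crystal accommodates any fraction below 4/7 at vanishing cost.

This suggests an interpretation of the contrast between Ta and Cu in Ref. [7]. All five-fold ordering conflicts with the BCC crystal of Ta, whereas only an excess over 4/7 necessarily conflicts with the FCC crystal of Cu. The step to critical cooling rates is not proved here. Five-fold motifs defined by distances, such as Honeycutt–Andersen pairs, may still hinder FCC nucleation. Ta can also form the five-fold-rich σ phase [16], which Theorems 3–5 do not cover.

## IV. SUMMARY

We replaced two empirical structural relations for monatomic liquids by sharp inequalities. Regular bond angles force five-fold ordering, with BCC as the extremal structure. Five-fold ordering in turn forces strain in a crystal only above an exact limit, which is 0 for BCC and 4/7 for every close packing. Voronoi statistics should therefore be compared with the limit of the competing crystal before they are used to judge GFA.

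# Supplementary material

## S1. Bond-angle inequality (Theorem 1)

Project the tetrahedra around an atom onto a unit sphere centered on it. Each becomes a spherical triangle. Its sides $\alpha_1,\alpha_2,\alpha_3$ are bond angles, and the opposite angles $\theta_1,\theta_2,\theta_3$ are the dihedral angles at the three bonds. Angles are in radians unless marked. Define

$$D=\sum_{i=1}^3(\alpha_i-\pi/3)^2,\quad D_0=\tfrac32\kappa^2=0.05065,\quad \lambda=2\sqrt2\,\kappa=0.5198,\quad \omega=\frac{2D_0}{\lambda}=11.167^\circ,$$

$$\phi(\theta)=\min\{4,\ \max\{0,\ 1+(\theta-90^\circ)/\omega\}\}.$$

We first prove that every spherical triangle obeys

$$D\ge D_0\Phi,\qquad \Phi=\phi(\theta_1)+\phi(\theta_2)+\phi(\theta_3). \tag{S1}$$

Order the angles as $\theta_1\ge\theta_2\ge\theta_3$, and suppose that $D<D_0\Phi$.

**One nonzero term in $\Phi$.** Set $\psi=\frac12\min\{\theta_1,90^\circ+3\omega\}$. Then $39.4^\circ<\psi<61.76^\circ$ and

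$$D_0\Phi=D_0+\lambda(\psi-\pi/4)\le4D_0.$$

With $\beta=(\alpha_2+\alpha_3)/2$ and $h=(\alpha_2-\alpha_3)/2$, the spherical law of cosines gives

$$\sin^2\frac{\alpha_1}2=\sin^2h+(\sin^2\beta-\sin^2h)\sin^2\frac{\theta_1}2\ \ge\ \sin^2\beta\,\sin^2\psi.$$

Also $D\ge(\alpha_1-\pi/3)^2+2(\beta-\pi/3)^2$, so $|\beta-60^\circ|<18.3^\circ$.

Raise $\alpha_1$ to 60° if it is smaller, and lower $\beta$ to 60° if it is larger. Then move both toward 60° until the sine inequality becomes an equality. This happens because $\sin30^\circ/\sin60^\circ<\sin\psi$. None of these steps increases the lower bound on $D$.

We obtain $\alpha\ge60^\circ\ge\beta$ with

$$D\ge F(p)+G(q),\qquad p+q=\ln\sin\psi,$$

where $p=\ln\sin(\alpha/2)$, $q=-\ln\sin\beta$, $F=(\alpha-\pi/3)^2$, $G=2y^2$ and $y=\pi/3-\beta$. Differentiation gives

$$F'=4(\alpha-\pi/3)\tan\frac\alpha2,\qquad F''\ge8\tan^2\frac\alpha2\ge\frac83,$$

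$$G'=4y\tan\beta,\qquad G''=4\tan^2\beta\left(1-\frac{2y}{\sin2\beta}\right).$$

Here $G''$ is positive and increasing in $\beta$ on $[41.7^\circ,60^\circ]$.

*Case $\psi\le51^\circ$.* Then $\Phi<2.075$, so $\beta>46.8^\circ$ and $G''>2.4$. Expand about the BCC values $\alpha=\pi/3+\kappa$ and $\beta=\pi/3-\kappa/2$, denoted $(p_0,q_0)$. There $F+G=D_0$, $F'=G'=\lambda$ and $p_0+q_0=\ln\sin45^\circ$. With $\Delta=\ln(\sqrt2\sin\psi)$, Taylor's theorem and the Cauchy–Schwarz inequality give

$$D\ge D_0+\lambda\Delta+\tfrac43(p-p_0)^2+1.2(q-q_0)^2\ge D_0+\lambda\Delta+0.63\Delta^2.$$

As a function of $\Delta$, $\psi$ has unit slope at zero and increasing second derivative $\tan\psi\sec^2\psi$. Hence $\lambda(\psi-\pi/4-\Delta)/\Delta^2$ is increasing. At $\psi=51^\circ$, where $\Delta=0.09445$, it is below $0.61$. Thus $D\ge D_0\Phi$, a contradiction.

*Case $\psi>51^\circ$.* Use the tangent to $F$ at $\alpha=75^\circ$, with value 0.06854 and slope 0.80354. Use the tangent to $G$ at $\beta=50.5^\circ$, with value 0.05498 and slope 0.80456. Since $q$ lies within 0.15 of its tangent point, equating the slopes costs less than 0.0002. Therefore

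$$D\ge0.123+0.8035\ln(\sin\psi/0.789).$$

At $\psi=51^\circ$ the right side exceeds 0.110, while $D_0\Phi<0.106$. At $\psi=45^\circ+3\omega/2$ it exceeds 0.211, while $D_0\Phi<0.203$. It is concave in $\psi$ and $D_0\Phi$ is linear, so $D>D_0\Phi$ throughout. This is again a contradiction.

**At least two nonzero terms.** We use Napier's analogy,

$$\cos\frac{\theta_1+\theta_2}2=\cos\frac{\theta_1-\theta_2}2\,\tan\frac{\alpha_3}2\,\cot\frac{\alpha_1+\alpha_2}2. \tag{S2}$$

If $\theta_1+\theta_2\ge\pi$, then $\alpha_1+\alpha_2\ge\pi$ and $D\ge2(\pi/6)^2>10D_0$. Thus $\Phi>10$, which requires all $\theta_i>\pi/2$. Every pair of sides then sums to more than $\pi$. This gives $D\ge3(\pi/6)^2>12D_0\ge D_0\Phi$, a contradiction.

Otherwise $\theta_1+\theta_2=\pi-\epsilon$ with $0<\epsilon<2\omega$, and every contributing angle lies within $\omega$ of 90°.

If all three contribute, then $\Phi<3$. The dual law of cosines gives $\cos\alpha_i\le(\sin\omega+\sin^2\omega)/\cos^2\omega<0.241$. Hence all $\alpha_i>76^\circ$ and $D>4D_0$, a contradiction.

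If two contribute, then $\Phi=2-\epsilon/\omega$. Whenever $\Phi\le j$, the assumption $D<jD_0$ and Eq. (S2) imply

$$\sin\frac\epsilon2\ge0.981\,\tan\frac{60^\circ-12.9^\circ\sqrt j}{2}\,\cot\left(60^\circ+9.12^\circ\sqrt j\right).$$

We apply this three times:

| $j$ | Bound on $\epsilon$ | Consequence |
|---|---|---|
| 2 | $\epsilon>13.2^\circ$ | $\Phi<0.82$ |
| 0.82 | $\epsilon>20.2^\circ$ | $\Phi<0.2$ |
| 0.2 | $\epsilon>28^\circ$ | contradicts $\epsilon<2\omega$ |

This proves Eq. (S1).

**Summation.** The dihedral angles around a bond sum to 360°. Around a four-fold bond $\sum\phi\ge4$: either one term equals 4, or every term is at least $1+(\theta-90^\circ)/\omega$.

Around a three-fold bond $\sum\phi\ge6$. This is clear if two terms equal 4. If exactly one does, the other two angles sum to more than 180° and contribute at least 2. If none does, the sum is at least $3+90^\circ/\omega>6$.

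Each bond angle belongs to two spherical triangles. Summing Eq. (S1) therefore gives $2\sum_\alpha(\alpha-\pi/3)^2\ge D_0(4n_4+6n_3)$, and Eq. (1) completes Eq. (2).

A BCC atom has $n_4=6$ and $n_3=n_5=0$. It has 12 bond angles $60^\circ+\kappa$ and 24 bond angles $60^\circ-\kappa/2$. All three expressions in Eq. (2) then equal $18\kappa^2$. ∎

## S2. Tetrahedral distortion threshold (Theorem 2)

Let $ABPQ$ have longest edge 1 and a dihedral angle of at least 90° at $AB$. Put $c=|AB|$. Write the distances of $P$ and $Q$ from the line $AB$ as $\sin\varphi$ and $\sin\varphi'$, with $\varphi,\varphi'\in[0,90^\circ]$. Then $\sin^2\varphi+\sin^2\varphi'\le|PQ|^2\le1$, so $\varphi+\varphi'\le90^\circ$.

As $P$ slides parallel to $AB$, the sum $|AP|+|BP|$ is convex and symmetric about the bisecting plane. It is therefore largest when the longer distance equals 1. The same holds for $Q$, so

$$6e_{\rm avg}\le3+c+\sqrt{1+c^2-2c\cos\varphi}+\sqrt{1+c^2-2c\cos\varphi'}.$$

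The right side is convex in $c$ and equals 5 at $c=0$. At $c=1$ it equals $4+2\sin(\varphi/2)+2\sin(\varphi'/2)\le4+4\sin22.5^\circ$. Hence $\delta\ge\delta_*$.

A three- or four-fold bond has such a dihedral angle, which proves the statement on bonds. The statement on atoms follows from Eq. (1).

For sharpness, take $A=(0,0,0)$, $B=(0,0,1)$ and four atoms at $(\pm\frac12,\pm\frac12,1/\sqrt2)$, with all other atoms far away. Then $AB$ is a four-fold bond, and its four tetrahedra have $\delta=\delta_*$. ∎

## S3. Stability of the tessellation (Theorem 3)

The ideal Delaunay cells are tetrahedra in BCC, and tetrahedra and octahedra in a close packing. The first part of the next proof is de Silva's weak-witness argument [17].

**Lemma.** *Suppose that each ideal vertex, edge and triangle $X$ has a point $\mathbf w_X$ at a common distance $r_X$ from its sites and at least $r_X+2\eta$ from all other sites. If all $|\mathbf u_i|<\eta$, then every ideal triangle remains a Delaunay face. Each deformed ideal cell is divided into Delaunay tetrahedra using only its own vertices.*

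*Proof.* After displacement, the atoms of $X$ are strictly nearer to $\mathbf w_X$ than all others. We show by induction on their number that some sphere passes through them with all other atoms strictly outside.

Start at $\mathbf w=\mathbf w_X$, and let $Y\subseteq X$ consist of the atoms farthest from $\mathbf w$. If $Y\ne X$, move $\mathbf w$ straight toward the center of the sphere already found for $Y$. Differences of squared distances are affine in $\mathbf w$. Thus $Y$ stays equidistant, and atoms outside $X$ stay farther away. The atoms of $X\setminus Y$ start nearer and end farther. Stop when the first of them becomes equidistant, add it to $Y$, and repeat.

This applies to the displacements $t\mathbf u_i$ for all $0\le t\le1$. The ideal triangles are Delaunay faces throughout, so they never cross one another or an atom. The cells they bound therefore continue to tile space and contain no other atoms. Each Delaunay tetrahedron lies in one of these cells. ∎

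**Stability of BCC.** Take as sites the integer points whose coordinates have equal parity, so that $d=\sqrt3$. Every triangle is equivalent to $A=(0,0,0)$, $B=(2,0,0)$, $P=(1,1,1)$.

Its circumcenter $\mathbf w=(1,\frac14,\frac14)$ is at distance $\sqrt{9/8}$ from these sites. The next sites, $Q=(1,1,-1)$ and $Q'=(1,-1,1)$, are at distance $\sqrt{17/8}$. Half the difference is $0.1985\ldots=\eta_{\rm BCC}$.

Midpoints of long edges give the larger half-gap $(\sqrt2-1)/2$. Midpoints of short edges give at least $(3-\sqrt3)/4$, and vertices give $\sqrt3/2$. By the lemma, the tessellation is unchanged.

**Sharpness.** Move $A,B,P$ directly away from $\mathbf w$, and $Q,Q'$ directly toward it, each by a distance $t$.

At $t=\eta_{\rm BCC}$, another triangle with circumcenter $\mathbf w'$ could lose its strict inequality only if an atom at distance $\sqrt{17/8}$ moved directly toward $\mathbf w'$. For $Q$ or $Q'$ this forces $\mathbf w'=\mathbf w$. For $V\in\{A,B,P\}$ it forces $\mathbf w'=V+(\sqrt{17}/3)(V-\mathbf w)$, which is impossible because circumcenters have rational coordinates.

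All other triangles thus survive for $t$ slightly above $\eta_{\rm BCC}$. But $Q$ and $Q'$ are then the two atoms nearest to $\mathbf w$, so $QQ'$ is a bond. The tetrahedra $ABPQ$ and $ABPQ'$ are replaced by three around $QQ'$. The six-fold bonds $AP$ and $BP$ become five-fold. ∎

## S4. Close-packed crystals (Theorem 4)

Set $d=1$ and call the ideal edges *contacts*. There are $6N$ contacts, $2N$ tetrahedra and $N$ octahedra. Each contact belongs to two tetrahedra and two octahedra.

**Upper bounds.** Sites are at least 1 apart. Averaging squared distances to the vertices shows that all other sites are at least $\sqrt3/2$ from a contact midpoint and at least $\sqrt{2/3}$ from a triangle center. The corresponding radii $r_X$ are $1/2$ and $1/\sqrt3$. The lemma therefore applies with $\eta=\eta_{\rm CP}$.

A tetrahedron inside an octahedron contains one or two of its three diagonals. With one diagonal, it contains exactly two faces of the octahedron, and we call their common edge an *ear*. With two diagonals, it contains none. Each of the eight faces belongs to exactly one inner tetrahedron, so every octahedron has exactly four ears.

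A diagonal is at most four-fold, because only four other vertices are available. A five-fold contact lies in one tetrahedron of one adjacent octahedron and in two of the other. It is thus an ear of the first, and there are at most $4N$ five-fold bonds. Every octahedron contains a diagonal bond, so there are at least $7N$ bonds. Hence $f_5\le4/7$.

In the second octahedron, the five-fold contact $AB$ lies in an interior triangle. Its third vertex is opposite to $A$ or to $B$, so one of these two atoms has a diagonal bond and is not icosahedral. Thus no contact joins two icosahedral atoms, and each ideal tetrahedron contains at most one. Every atom lies in eight ideal tetrahedra, so $8Nx_{\rm ico}\le2N$. This proves (a).

**An extremal choice of diagonals.** Let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be in-layer vectors of length $1/\sqrt3$ with zero sum, with indices taken modulo 3. Their differences generate the triangular lattice $L$.

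In projection, layer $k$ is $\mathbf p_k+L$, where $\mathbf p_{k+1}=\mathbf p_k-2\chi_k\mathbf b_1$. The signs $\chi_k=\pm1$ specify the stacking. *Mark* the atoms $\mathbf p_k+2L$, which are one quarter of all atoms.

Consider the slab between layers $k$ and $k+1$, and write $\chi=\chi_k$. An octahedron with projected center $\mathbf c$ has lower vertices $\mathbf c+\chi\mathbf b_j$ and upper vertices $\mathbf c-\chi\mathbf b_j$. Diagonal $j$ joins these two vertices.

The centers form four classes modulo $2L$. Class $j=1,2,3$ is $\mathbf p_k-\chi\mathbf b_j+2L$, and its diagonal $j$ joins two marked atoms. The remaining class 0 has no marked vertex. Select

- diagonal $j+\chi$ in class $j=1,2,3$;
- diagonal 1 in class 0 for odd $k$, and diagonal 2 for even $k$.

Divide each octahedron into four tetrahedra around its selected diagonal. Its ears are the four edges that miss this diagonal. We check that no contact is an ear twice.

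An interlayer contact from $\mathbf c+\chi\mathbf b_l$ to $\mathbf c-\chi\mathbf b_m$ is an ear only if the third index $j$ is selected. The same is true in its other octahedron, centered at $\mathbf c+\chi(\mathbf b_l-\mathbf b_m)$. The two classes are $\{l,m\}$ or $\{j,0\}$. Classes $l$ and $m$ select different diagonals, and class $j$ does not select $j$.

An in-layer contact parallel to $\mathbf a_j=\mathbf b_{j+1}-\mathbf b_{j-1}$ is also an ear only if $j$ is selected. For classes 1–3, such an ear joins a marked atom $\mathbf q$ to $\mathbf q+\mathbf a_j$ if the octahedron is above the layer, and to $\mathbf q-\mathbf a_j$ if it is below. These two sets of contacts are disjoint. The in-layer ears of class 0 have no marked end, and they have different directions in successive slabs.

Every contact is therefore five- or six-fold, and exactly four per octahedron are five-fold. By Eq. (1), an atom with $m$ diagonals has index $\langle0,m,12-2m,2m\rangle$.

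Marked atoms have $m=0$. In each adjacent slab, an unmarked atom receives one diagonal from classes 1–3 and at most one from class 0. The only indices are thus $\langle0,0,12,0\rangle$, $\langle0,2,8,4\rangle$, $\langle0,3,6,6\rangle$ and $\langle0,4,4,8\rangle$. None is crystal-like.

**Realization by small displacements.** Divide the layers into blocks of $K$, with possibly one shorter block. Set $\mathbf v=0$ in the first layer of each block.

Each atom $j$ of the next layer is the upper end of three mutually orthogonal diagonals $ij$, with unit vectors $\mathbf n_{ij}$ pointing from $i$ to $j$. Hence $\mathbf v_j$ is uniquely determined by

$$(\mathbf v_j-\mathbf v_i)\cdot\mathbf n_{ij}=\begin{cases}-1&\text{if }ij\text{ is selected},\\0&\text{otherwise}.\end{cases}$$

Continue through the block. The resulting $|\mathbf v_i|$ are bounded in terms of $K$ alone. Now take

$$\mathbf u_i=s(\mathbf v_i+\boldsymbol\xi_i),\qquad|\boldsymbol\xi_i|\le1/5, \tag{S3}$$

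with arbitrary generic $\boldsymbol\xi_i$. In each octahedron inside a block, the selected diagonal is shorter than the others by at least $s/5-O(s^2)$.

Suppose that diagonal $j$ is a bond, with an empty sphere centered at $\mathbf z$, measured from the ideal center of the octahedron. Equidistance from its two ends bounds the component of $\mathbf z$ along it by $O(s)(1+|\mathbf z|)$. Exclusion of the other four vertices gives the same bound on the other two components. Thus $\mathbf z=O(s)$.

The squared distances from $\mathbf z$ to the two ends of a diagonal of length $\ell$ then sum to $\ell^2/2+O(s^2)$. Emptiness requires $\ell_j^2\le\ell_l^2+O(s^2)$ for all $l$. For $s\le s_0(K)$, only the selected diagonal can therefore be a bond.

The pattern is thus realized except next to block boundaries. These involve a fraction $O(1/K)$ of the atoms, each with at most 18 neighbors. Taking $K$ large and then $s$ small proves (b). ∎

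## S5. Strain and free energy (Theorem 5)

**Strain inequality.** Set $d=1$. Atoms are at least $1-2R$ apart, and empty spheres have radius at most $1/\sqrt2+R$. Bonds are therefore shorter than 2.5, and coordination numbers are bounded.

Call site $i$ *good* if $|\mathbf u_j-\mathbf u_i|<0.1$ for all sites $j$ within distance 10. Otherwise, a nearest-neighbor path of bounded length from $i$ contains a step whose relative displacement exceeds a fixed positive constant. Each step serves a bounded number of sites. The number $N_b$ of sites that are not good is thus $O(N\gamma^2)$.

Within distance 9 of a good site, the configuration coincides with a translated crystal whose displacements are all below 0.1. The local conclusions of S3 and S4 therefore hold in all ideal cells containing that site.

For BCC this leaves $O(N_b)$ five-fold bonds among at least $2N$ bonds. For a close packing it leaves at most $4N+O(N_b)$ among at least $7N-O(N_b)$. Together with $f_5\le1$, this gives $f_5\le f^*+C_0\gamma^2$.

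**Partition function.** Write $\tau=k_BT$, and let $\mathcal Z(\tau)$ be the configurational integral. Keeping only a spanning tree of neighbor pairs in Eq. (8) gives

$$\mathcal Z(\tau)\le\tfrac43\pi R^3\,(\pi\tau/c_1)^{3(N-1)/2}. \tag{S4}$$

For $\tau\le c_2$, restricting to $|\mathbf u_i|\le R\sqrt{\tau/c_2}$ gives $U\le6N\tau$. Hence $\mathcal Z(\tau)\ge(a\tau^{3/2})^N$ for a constant $a>0$.

**Lower bound.** If $f_5\ge f>f^*$, then $U\ge E_0=c_1N(f-f^*)/C_0$. For large $N$,

$$P(f_5\ge f)\le e^{-E_0/2\tau}\,\frac{\mathcal Z(2\tau)}{\mathcal Z(\tau)}\le e^{-E_0/2\tau+C_1N}.$$

This is Eq. (9).

**Upper bound.** Only close packings need to be considered. For $f<4/7$, choose $K$ so that the configurations (S3) have $f_5\ge f$. Take $s=s_0\sqrt{\tau/c_2}$, reducing $s_0$ if necessary so that all $|\mathbf u_i|\le R$.

These configurations occupy a volume $(4\pi s^3/375)^N$. Their energy is at most a $K$-dependent constant times $N\tau$. Dividing by Eq. (S4) gives $P(f_5\ge f)\ge e^{-C_2(f)N}$ for large $N$, which is Eq. (10). ∎
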